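\documentclass[prl,aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Dimensional augmentation of the Ising model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardy has shown that a pure lattice gas in $d$ dimensions agrees, order by order
in the activity, with a random field model in $d+2$ dimensions whose range in the
extra directions tends to infinity. We obtain such an equivalence for the Gibbs
states themselves, with real disorder and at every temperature. The new
ingredient is to divide the interaction and the disorder among several widely
separated ranges, each of which performs one exact step of the Polchinski flow.
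For the Ising model at any $\beta<\beta_c$, a finite number of ranges, bounded by
the integral of the susceptibility, reproduces the pure model with an explicit
error uniform in the volume. One family of random field models with power law
interactions converges to the pure model at all temperatures and fields, the
critical point and the ordered phase included. We also prove that with a single
range the equivalence can fail at real activity, in every dimension and at every
temperature.
\end{abstract}

\maketitle

Perturbation theory predicts that the random field Ising model (RFIM) in $D=d+2$
dimensions has the critical behavior of the pure model in $d$ dimensions
\cite{aim}, a fact which Parisi and Sourlas \cite{ps} traced to a supersymmetry of
the classical field equation. The prediction is wrong for $D=3$, where the RFIM
orders and the Ising chain does not \cite{im,imb}. Renormalization group accounts
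of the failure are given in Refs.~\cite{tt,krt}, and extend to models with
long-range couplings and disorder \cite{btts,dd}.

On the rigorous side, reduction is known for a regularized supersymmetric field
theory \cite{klp} and for branched polymers \cite{bi}. Albeverio, De Vecchi and
Gubinelli \cite{adg} proved it for the solution of the stochastic field equation
when the potential is convex. For non-convex potentials they obtained, with a
cut-off, a weak solution with the reduction property, which is not identified with
an equilibrium state. Convexity is a serious restriction, since it excludes the
double well responsible for the Ising transition.

Cardy \cite{cardy} proposed to start from the pure system and to look for a random
one which reproduces it. His answer has an interaction and a disorder covariance
which are tuned to each other, with a common range $l\to\infty$ in the extra
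dimensions, and his theorem states that the two densities agree to all orders in
the activity. For the lattice gas he argued that the Lee-Yang theorem carries the
equality up to the critical point. That theorem controls the pure series, however,
and does not say that the limit of the quenched density is the sum of this series.
We shall see that it need not be. The question therefore remains:

\smallskip\noindent\emph{Is there a random field model in $d+2$ dimensions whose
equilibrium state reproduces the $d$-dimensional Ising model at every
temperature?}\smallskip

We show that there is, in a long-range limit. The tuning leaves free the shape of
the interaction in the extra dimensions. The series does not depend on this shape,
but the free energy can. If the interaction is spread over several well separated
ranges, each range sees the shorter ones only through an effective potential, and
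if it carries a small enough share of the coupling it poses a convex problem.
Dimensional reduction then holds for each range in turn, although the total problem
is far from convex. The argument uses the coarse graining of Lebowitz and Penrose
\cite{lp}. It also uses the Polchinski flow \cite{pol}, whose control up to
$\beta_c$ by the inequality of Ding, Song and Sun \cite{dss} we borrow from the
work of Bauerschmidt and Dagallier \cite{bd} on log-Sobolev inequalities.

\subsection*{Description of the models.}

\noindent\emph{Pure model.} Let $G$ be a set of $N$ sites, with spins $\sigma_x$
taking values in a finite subset of $[-1,1]$, for example $\{\pm1\}$ or $\{0,1\}$.
Given a weight $\nu(\sigma)>0$ and a positive semidefinite matrix $K$, the pressure
is
\be\label{pure}
P=\log\sum_\sigma\nu(\sigma)\,e^{\frac12\sigma\cdot K\sigma}.
\ee
By \emph{the Ising model} we mean $G\subset\Z^d$, $\sigma_x=\pm1$,
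$\nu=e^{\mu\sum_x\sigma_x}$, $K_{xy}=\beta$ for nearest neighbors and
$K_{xx}=\lambda\geq2d\beta$, all other entries being zero. The diagonal makes $K$
positive semidefinite and has no effect on the pure Gibbs measure.

\smallskip
\noindent\emph{Augmented model.} Fix a smooth decreasing function $c$ on
$[0,\infty)$, rapidly decaying with all its derivatives, such that $c(0)=1$ and
$c(\rho^2)$ is a positive definite function of $\rho\in\R^2$. An example is
$c(u)=e^{-u}$. Throughout, $A$ denotes constants which depend only on $c$. For a
measure $w$ on the ranges $l\in[1,\infty)$, of mass $|w|\leq1$, put
\be\label{CJ}
C_w(\rho)=\int c(\rho^2/l^2)\,w(dl),\qquad
J_w(\rho)=-\int\frac{c'(\rho^2/l^2)}{\pi l^2}\,w(dl).
\ee
Both are non-negative, and they obey the tuning relation
\be\label{tune}
\partial_\alpha C_w=-2\pi\rho_\alpha J_w,\qquad \int J_w\,d^2\rho=C_w(0)=|w|.
\ee
In Fourier space $\hat J_w(k)=(2\pi)^{-2}\int_{|q|>|k|}\hat C_w(q)\,d^2q$, so that
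$0\leq J_w\leq|w|$ as a convolution operator on $L^2(\R^2)$. Also
$\sum_{a\in\Z^2}J_w(a)\leq A|w|$.

Place a layer of spins $\sigma_i=(\sigma_{x,i})_{x\in G}$ at each site $i$ of a
square $\Lambda\subset\Z^2$, and let
\be\label{aug}
Z_\Lambda=\sum_{\{\sigma_i\}}\prod_i\nu(\sigma_i)\,
\exp\Big(\frac12\sum_{i,j}J_w(i-j)\,\sigma_i\cdot K\sigma_j+\sum_ih_i\cdot\sigma_i\Big),
\ee
where $h$ is a real centered gaussian field with
$\E\,h_{x,i}h_{y,j}=K_{xy}C_w(i-j)$. In the Ising case this is a ferromagnetic RFIM
on $G\times\Z^2$. When $w$ is a unit point mass at $l$, it is the lattice gas of
Ref.~\cite{cardy} with $V=-Kc(\rho^2)$, the extra dimensions being put on a
lattice.

The quenched pressure is $P_w=\lim_\Lambda|\Lambda|^{-1}\E\log Z_\Lambda$. Write
$R^2=\|K\|N$. Deleting the couplings between square blocks $Q$ of side $B$ shows
that the limit exists and that
\be\label{cut}
\big|P_w-B^{-2}\,\E\log Z_Q\big|\leq R^2\sum_aJ_w(a)\min(1,2|a|/B).
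\ee
The correlations of $h$ between blocks play no role here, because $\E\log Z$ is
additive. The \emph{quenched average} of an observable $O$ of one layer means any
limit point of $|\Lambda|^{-1}\sum_i\E\langle O(\sigma_i)\rangle$.

Suppose that $G$ is a cube in $\Z^d$, and that $K$ and $\log\nu$ come from
translation invariant interactions of finite range. The same deletion, now between
cubes $G_L$ of side $L$, shows that $p=\lim_GP/N$ and $p_w=\lim_GP_w/N$ exist, with
\be\label{cutG}
|p-L^{-d}P(G_L)|+|p_w-L^{-d}P_w(G_L)|\leq A'/L .
\ee
Constants $A'$ may depend on the pure model, but not on $w$. On $\Z^d$, quenched
averages include an average over translations in $G$.

\smallskip
\noindent\emph{Effective potential.} Let $S=K^{1/2}\sigma$, so that $|S|\leq R$, and
for $\phi\in\R^N$ define
\be\label{U}
U_t(\phi)=\log\sum_\sigma\nu(\sigma)\,e^{\phi\cdot S+\frac t2S^2},\qquad
\kappa(t)=\sup_\phi\|\nabla^2U_t(\phi)\|\leq R^2 .
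\ee
Then $U_t$ is convex, $|\nabla U_t|\leq R$ and $U_1(0)=P$. If $\xi$ is a standard
gaussian vector in $\R^N$,
\be\label{flow}
U_{t+\delta}(\phi)=\log\E\,e^{U_t(\phi+\sqrt\delta\,\xi)},
\ee
which is the Polchinski flow in integrated form.

\subsection*{Statement of the results.}

\noindent{\bf Theorem 1 (Finitely many ranges.)} \emph{Let $r\geq2$,
$1=b_0\leq\dots\leq b_n<\infty$ and $0=t_0\leq\dots\leq t_n=1$. Let
$w=w_1+\dots+w_n$, where $w_k$ has mass $t_k-t_{k-1}$ and is supported in
$[rb_{k-1},b_k]$. If}
\be\label{cond}
(t_k-t_{k-1})\,\kappa(t_{k-1})<1\qquad(1\leq k\leq n),
\ee
\emph{then}
\be\label{main}
\frac{|P_w-P|}N\leq A\,n\,(1+\|K\|)\Big(\frac{\log r}r\Big)^{1/2}.
\ee
\emph{As $r\to\infty$ with the $t_k$ fixed, the quenched average of every
observable of one layer tends to its expectation in the pure model.}

\medskip
For any finite $G$ and any coupling, $n>R^2$ equal masses satisfy (\ref{cond}). For
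the Ising model above its critical temperature, $n$ need not grow with $G$. Let
$\chi(\beta)$ be the zero-field susceptibility on $\Z^d$, which is finite for
$\beta<\beta_c$ \cite{abf}.

\medskip
\noindent{\bf Corollary.} \emph{Consider the Ising model with $\lambda=2d\beta$ and
$\beta<\beta_c$, and let}
\be\label{nchi}
n>4d\int_0^\beta\chi(b)\,db .
\ee
\emph{There are masses on the $n$ ranges $r,r^2,\dots,r^n$, independent of $r$, $G$
and $\mu$, for which the conclusions of Theorem 1 hold. On $\Z^d$ the bound
(\ref{main}) holds for $|p_w-p|$, and the quenched magnetization tends to the pure
one.}

\medskip
For $d>4$ one has $\chi\leq{\rm const}/(\beta_c-\beta)$ \cite{aiz}, so the number of
ranges grows only like $\log(1/(\beta_c-\beta))$. To reach $\beta_c$ and beyond we
take
\be\label{power}
w_\epsilon(dl)=\epsilon\,l^{-1-\epsilon}\,dl\qquad(l\geq1).
\ee
At large distances the covariance then decays like $|\rho|^{-\epsilon}$ and the
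interaction like $\epsilon|\rho|^{-2-\epsilon}$.

\medskip
\noindent{\bf Theorem 2 (All temperatures.)} \emph{For every translation invariant
model (\ref{pure}) of finite range on $\Z^d$, and $0<\epsilon\leq\frac12$,}
\be\label{allT}
|p_{w_\epsilon}-p|\leq A'\big(\epsilon\log(1/\epsilon)\big)^{1/(d+2)} .
\ee
\emph{If the pure model has a unique translation invariant Gibbs state, the quenched
average of every local observable of one layer tends to its expectation in that
state as $\epsilon\to0$.}

\medskip
The measure $w_\epsilon$ does not depend on the model, and there is no assumption
on the strength of the coupling. For the Ising model, (\ref{allT}) holds at every
$(\beta,\mu)$. The uniqueness condition holds for $\mu\neq0$, and for $\mu=0$ when
$\beta\leq\beta_c$ \cite{fv,ads}. Thus the limit has the entire $d$-dimensional
equation of state, including the spontaneous magnetization obtained as
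$\mu\downarrow0$, and the $d$-dimensional correlation functions at the critical
point.

The last result shows that a condition such as (\ref{cond}) cannot be dropped.

\medskip
\noindent{\bf Theorem 3 (Failure for one range.)} \emph{In the Ising model let $w$ be
a unit point mass at $l\geq l_0$, where $l_0$ depends only on $c$. For all $G$,
$\beta$, $\lambda\geq2d\beta$ and $\mu>0$, the quenched magnetization per site is at
least $1-A/(\lambda\mu)$.}

\medskip
The pure magnetization is less than $1$ and is independent of $\lambda$. Hence, for
any $d$, $\beta$ and $\mu\neq0$, the two magnetizations differ in the limit
$l\to\infty$ once $\lambda$ is large. This includes activities strictly inside the
Lee-Yang circle, whereas the order-by-order identity of Ref.~\cite{cardy} puts no
restriction on $\lambda$. On a finite connected $G$ the equivalence also fails at
low temperature for the minimal choice $\lambda=2d\beta$, since the pure
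magnetization tends to $\tanh N\mu<1$ as $\beta\to\infty$.

\subsection*{The convex problem.}

We write $h=K^{1/2}g$, so that $h_i\cdot\sigma_i=g_i\cdot S_i$, where $g$ has $N$
independent components of covariance $C_w$. For $w$ of compact support, $g$ is the
restriction of a smooth stationary field on $\R^2$. The scalar product of
$L^2(\R^2;\R^N)$ is denoted by $(\cdot,\cdot)$.

\medskip
\noindent{\bf Lemma 1.} \emph{Let $w$ have compact support and mass $\delta$, and
write $J=J_w$. Let $V:\R^N\to\R$ have bounded derivatives of all positive orders,
with $|\nabla V|\leq R$, $0\leq\nabla^2V\leq\kappa$ and $\delta\kappa<1$. For a
square $\Lambda\subset\R^2$ put}
\be\label{Psi}
\Psi_\Lambda=\sup_M\Big\{\int_\Lambda V(g+JM)\,d^2\rho-\tfrac12(M,JM)\Big\},
\ee
\emph{where $M$ vanishes outside $\Lambda$ and $|M|\leq R$. Then
$|\Lambda|^{-1}\E\Psi_\Lambda\to\log\E\,e^{V(\sqrt\delta\,\xi)}$.}

\medskip
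This is the counterpart, for the kernels (\ref{CJ}), of reduction for convex
potentials \cite{ps,adg}. We give a direct proof, in which the supersymmetric Ward
identity is obtained from a commutator. We may assume $\delta>0$, and write
$C=C_w$.

\smallskip
\noindent\emph{The field equation.} Since $J\geq0$ and $\int J=\delta$, the map
$\psi\mapsto J\,\nabla V(g+\psi)$ contracts the supremum norm by $\delta\kappa$.
There is therefore a unique solution of
\be\label{fe}
\phi=g+Jm,\qquad m=\nabla V(\phi),
\ee
and its law is invariant under translations and rotations of the plane. Let $H$ be
multiplication by the symmetric matrix $H(\rho)=\nabla^2V(\phi(\rho))$, and let
\be
\cR=J+JHJ+JHJHJ+\cdots,\qquad T=(1-JH)^{-1}=1+\cR H .
\ee
By the implicit function theorem, $T$ is the derivative of $\phi$ with respect to
bounded changes of $g$. The kernel of $\cR$ satisfies
$\cR(\rho,\rho')^\top=\cR(\rho',\rho)$ and $\|\cR(\rho,\rho')\|\leq J_*(\rho-\rho')$,
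where $J_*=\sum_{q\geq0}\kappa^qJ^{*(q+1)}$ is bounded and integrable. Iterating
(\ref{fe}) for two fields $g,\tilde g$ gives
\be\label{cont}
|\phi-\tilde\phi|\leq|g-\tilde g|+J_**\min(2R,\kappa|g-\tilde g|).
\ee

\smallskip
\noindent\emph{Ward identity.} Let $f:\R^N\to\R^N$ be smooth with compact support,
with Jacobian matrix $f'$, and set
\be
\Gamma(\rho)=\E\big[m(\rho)\cdot f(\phi(0))\big],\qquad
\Theta(\rho)=\E\tr\big[f'(\phi(0))\,\cR(0,\rho)H(\rho)\big].
\ee
We use two standard facts about gaussian vectors $Y,Y'$. The first is integration
by parts. The second \cite{price} is that, if the laws of $Y$ and of $Y'$ are held
fixed, the derivative of $\E F(Y)F'(Y')$ along a variation $\dot\Sigma$ of their
cross-covariance is $\sum_{ab}\dot\Sigma_{ab}\,\E\,\partial_aF\,\partial_bF'$. The
first gives
\be\label{ibp}
\E\big[g(0)\cdot f(\phi(0))\big]=\delta\,\E\tr f'(\phi(0))+\int C\,\Theta\,d^2\rho .
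\ee
For the second, note that $m(\rho)$ is the functional $m(0)$ evaluated on
$g(\rho+\cdot)$. The law of this field does not depend on $\rho$, and its
cross-covariance with $g$ is $C(\rho+a-b)$. Hence
\be\label{pr}
\partial_\alpha\Gamma(\rho)=\E\tr\big[H(\rho)\,\big(T(\partial_\alpha C)T^\top\big)(\rho,0)\,
f'(\phi(0))^\top\big],
\ee
where $\partial_\alpha C$ acts by convolution.

To justify (\ref{ibp}) and (\ref{pr}), replace $g$ by $g(\Pi\,\cdot)$ and
$g(\rho+\cdot)$ by $g(\rho+\Pi\,\cdot)$, where $\Pi$ rounds to a finite grid. The
functionals become $C^1$ functions of finitely many variables with bounded
gradients, and the two facts apply. Now refine and enlarge the grid so that
$\Pi a\to a$ for all $a$. By (\ref{cont}), $\phi$ converges pointwise, and hence so
do $H$ and $\cR$. Dominated convergence with the majorant $J_*$ yields (\ref{ibp})
and the integrated form of (\ref{pr}).

Let $X_\alpha$ be multiplication by $\rho_\alpha$. The tuning relation (\ref{tune})
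says that $\partial_\alpha C=-2\pi[X_\alpha,J]$. Since $X_\alpha$ commutes with $H$,
the Leibniz rule gives
\be
[X_\alpha,\cR]=\sum_{q,q'\geq0}(JH)^q[X_\alpha,J](HJ)^{q'}=T[X_\alpha,J]T^\top .
\ee
The series of kernels converges absolutely because $\rho_\alpha J$ is bounded. The
left side has kernel $\rho_\alpha\cR(\rho,0)$ at $(\rho,0)$, so (\ref{pr}) becomes
\be\label{ward}
\partial_\alpha\Gamma=-2\pi\rho_\alpha\Theta .
\ee

\smallskip
\noindent\emph{The law at one point.} Regard $C,J,\Gamma,\Theta$ as functions of
$u=\rho^2$. Then $\pi J=-dC/du$, $d\Gamma/du=-\pi\Theta$ and $d^2\rho=\pi\,du$. This
last equality is where two dimensions are needed. Integrating by parts,
\be
\E\big[(Jm)(0)\cdot f(\phi(0))\big]=-\int_0^\infty\frac{dC}{du}\,\Gamma\,du
=\delta\,\Gamma(0)-\int C\,\Theta\,d^2\rho .
\ee
When this is added to (\ref{ibp}) the terms in $\Theta$ cancel, leaving
\be
\E\big[\big(\phi/\delta-\nabla V(\phi)\big)\cdot f(\phi)-{\rm div}f(\phi)\big]=0,
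\qquad\phi=\phi(0).
\ee
As $f$ is arbitrary, the law of $\phi(0)$ multiplied by $e^{\phi^2/2\delta-V(\phi)}$
has zero gradient as a distribution. Thus $\phi(0)$ has density proportional to
$e^{V(\phi)-\phi^2/2\delta}$.

\smallskip
\noindent\emph{The value of the supremum.} Let $m_\Lambda=m1_\Lambda$ and
$v=M-m_\Lambda$. On $\Lambda$ we have $g+JM=\phi+Jv-J(m-m_\Lambda)$, and the last
term has $L^1(\Lambda)$ norm $o(|\Lambda|)$ uniformly in $g$. By Taylor's theorem,
the expression maximized in (\ref{Psi}) is at most
\be
\int_\Lambda V(\phi)\,d^2\rho-\tfrac12(m_\Lambda,Jm_\Lambda)
+\tfrac\kappa2(Jv,Jv)-\tfrac12(v,Jv)+o(|\Lambda|),
\ee
with equality for $v=0$. The terms in $v$ have a non-positive sum, since
$\kappa J^2\leq\delta\kappa J\leq J$. So $m_\Lambda$ is optimal up to
$o(|\Lambda|)$, and by stationarity $|\Lambda|^{-1}\E\Psi_\Lambda$ has a limit.

Call this limit ${\cal V}(s)$ when $V$ is replaced by $sV$, $0\leq s\leq1$, and let
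$\phi_s,m_s$ be the corresponding solution. Using $m_s1_\Lambda$ as a trial field
for the value $s'$ gives
${\cal V}(s')\geq{\cal V}(s)+(s'-s)\,\E V(\phi_s(0))$. By the law just found,
$\E V(\phi_s(0))=(d/ds)\log\E\,e^{sV(\sqrt\delta\xi)}$. This is continuous in $s$ and
therefore equals ${\cal V}'(s)$. Since ${\cal V}(0)=0$, the lemma follows.\eop

\subsection*{Adding a longer range.}

Let $P_w(\phi)$ be the quenched pressure with $\nu$ replaced by
$\nu e^{\phi\cdot S}$, and put $\Delta=(R^2+N)(\log r/r)^{1/2}$. In the next lemma
the system with the shorter ranges need not have any convexity property of the kind
required in Lemma 1. Its pressure has only to be close to a function which does.

\medskip
\noindent{\bf Lemma 2.} \emph{Let $w=w'+w''$, where $w'$ is supported in $[1,b]$, and
$w''$ has mass $\delta$ and compact support in $[rb,\infty)$, $r\geq2$. Let $V$
satisfy the hypotheses of Lemma 1, and suppose that
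$|P_{w'}(\phi)-V(\phi)|\leq\eta$ for all $\phi$. Then for all $\phi$}
\be
\big|P_w(\phi)-\log\E\,e^{V(\phi+\sqrt\delta\,\xi)}\big|\leq\eta+A\Delta .
\ee

\medskip
By absorbing $\phi$ into $\nu$ and $V$ we may take $\phi=0$. Write $J_w=J'+J''$ and
$g=g'+g''$, with $g'$ and $g''$ independent. Choose an integer $B$ with
$b\sqrt r\leq B\leq2b\sqrt r$, and let $\Lambda$ be a union of blocks $Q$ of side
$B$. Lattice sites are identified with unit squares of $\R^2$. A bar denotes the
average over a block, regarded as a step function which vanishes outside $\Lambda$.
Each error below is an error in $|\Lambda|^{-1}\E\log Z_\Lambda$.

\smallskip
\noindent\emph{(i) Short ranges.} Delete the couplings $J'$ between different
blocks. Since $\sum_a|a|J'(a)\leq Ab$, the error is at most
$AR^2b/B\leq A\Delta$.

\smallskip
\noindent\emph{(ii) Long ranges.} All ranges in $w''$ are at least $rb\geq B/2$, so
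(\ref{CJ}) gives
\be\label{smooth}
\sum_a\sup_{|y|\leq3B}|\nabla J''(a+y)|\leq\frac A{rb},\qquad
\E|g''(\rho)-g''(\rho')|^2\leq AN\frac{|\rho-\rho'|^2}{(rb)^2}.
\ee
We may therefore replace the terms in $J''$ and $g''$ in the exponent of
(\ref{aug}) by $\frac12(\bar S,J''\bar S)+(g'',\bar S)$, with an error at most
$A(R^2+R\sqrt N)B/rb\leq A\Delta$. Call the resulting partition function
$\tilde Z$.

\smallskip
\noindent\emph{(iii) Linearization.} Let $B^2F_Q(\phi)$ be the logarithm of the
partition function of the block $Q$ with coupling $J'$, disorder $g'$ and constant
field $\phi$. For $M$ as in Lemma 1 define
\be
\Phi(M)=\sum_QB^2F_Q\big(\overline{g''+J''M}\,\big)-\tfrac12(M,J''M).
\ee
The identity
\be
\tfrac12(\bar S,J''\bar S)=(\bar S,J''M)-\tfrac12(M,J''M)+\tfrac12\big(\bar S-M,J''(\bar S-M)\big)
\ee
and $J''\geq0$ show that $\log\tilde Z\geq\Phi(M)$. For the opposite bound, take a
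net ${\cal N}$ of mesh $R/\sqrt r$ in the ball of radius $R$ in $\R^N$, with
$|{\cal N}|\leq(1+2\sqrt r)^N$. Group the configurations according to the step
function $M$ whose value on each block is the point of ${\cal N}$ closest to
$\bar S$. In each group the last term of the identity is at most
$|\Lambda|R^2/2r$. Hence
\be
0\leq\log\tilde Z-\sup_M\Phi(M)\leq|\Lambda|\Big(\frac{R^2}{2r}+\frac{\log|{\cal N}|}{B^2}\Big)
\leq A\Delta|\Lambda| .
\ee

\smallskip
\noindent\emph{(iv) Self-averaging.} By (\ref{cut}),
$|\E F_Q(\phi)-P_{w'}(\phi)|\leq AR^2/\sqrt r$. As a function of the standard
gaussian variables which generate $g'$ on $Q$, $F_Q(\phi)$ is Lipschitz, and the
square of its Lipschitz constant is at most
\be
R^2B^{-4}\sum_{i,j\in Q}C_{w'}(i-j)\leq AR^2b^2/B^2\leq AR^2/r .
\ee
By gaussian concentration \cite{blm}, the expected maximum of $|F_Q-\E F_Q|$ over a
translate of ${\cal N}$ is at most $AR\,(\log(2|{\cal N}|)/r)^{1/2}\leq A\Delta$.
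Both $F_Q$ and $V$ are $R$-Lipschitz in $\phi$. It follows that, for every
$\phi_0$,
\be
\E\sup_{|\psi|\leq R}|F_Q(\phi_0+\psi)-V(\phi_0+\psi)|\leq\eta+A\Delta .
\ee
We apply this conditionally on $g''$, with $\phi_0$ its average on $Q$. Since
$|J''M|\leq R$, we may replace $F_Q$ by $V$ in $\Phi$, simultaneously for all $M$,
with error $\eta+A\Delta$.

\smallskip
\noindent\emph{(v) Removing the blocks.} By (\ref{smooth}) and
$|\nabla J''M|\leq AR/rb$, replacing $\overline{g''+J''M}$ by $g''+J''M$ inside $V$
costs at most $A\Delta$, again for all $M$. What is left is $\Psi_\Lambda$ for the
measure $w''$, and Lemma 1 completes the proof.\eop

\subsection*{Proof of the equivalence.}

\noindent\emph{Theorem 1.} For $w=0$ the layers are independent and
$P_0(\phi)=U_0(\phi)$. Apply Lemma 2 successively with $w'=w_1+\dots+w_{k-1}$,
$w''=w_k$ and $V=U_{t_{k-1}}$. Its hypothesis is (\ref{cond}), and by (\ref{flow})
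its conclusion is
\be\label{ind}
\sup_\phi|P_{w_1+\dots+w_k}(\phi)-U_{t_k}(\phi)|\leq Ak\Delta .
\ee
Taking $k=n$ and $\phi=0$ gives (\ref{main}).

For an observable $O$, replace $\nu$ by $\nu e^{sO}$. This multiplies any variance,
and hence $\kappa(t)$, by at most $e^{2|s|\max|O|}$, so (\ref{cond}) remains true
for small $|s|$. The pressures are convex in $s$, and a quenched average of $O$ is a
subgradient of $P_w$ at $s=0$. When convex functions converge, their subgradients
converge at each point where the limit is differentiable. The quenched averages
therefore tend to $\partial_sP=\langle O\rangle$.\eop

\noindent\emph{Corollary.} The sum (\ref{U}) describes an Ising ferromagnet at
inverse temperature $t\beta$ in a site-dependent field. On any finite graph, the
covariance of $\sigma_x$ and $\sigma_y$ in an arbitrary field is non-negative by the
FKG inequality, and is at most $\langle\sigma_x\sigma_y\rangle$ in zero field
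(Ref.~\cite{dss}, Corollary 1.3). By Griffiths' inequality, the row sums of the
covariance matrix are then at most $\chi(t\beta)$. As in Ref.~\cite{bd}, this bounds
its norm, and
\be
\kappa(t)\leq\|K\|\chi(t\beta)\leq4d\beta\,\chi(t\beta).
\ee
Choose the points $\beta t_k$ to divide the integral (\ref{nchi}) into $n$ equal
parts. Since $\chi$ is increasing, (\ref{cond}) holds for every $G$ and $\mu$. The
bound (\ref{main}) passes to $G\uparrow\Z^d$. The statement on the magnetization
follows by convexity, because $p$ is differentiable in $\mu$ for
$\beta<\beta_c$.\eop

\noindent\emph{Theorem 2.} First let $G$ be finite, and put
$n=\lfloor R^2\rfloor+1$ and $r=n/\epsilon$. Divide $[1,\infty)$ into $n$
consecutive intervals $[b_{k-1},b_k)$ of $w_\epsilon$-mass $1/n$. Then lower $b_n$
from $\infty$ to a finite value, losing mass at most $\epsilon$. Let $w_k$ be the
restriction of $w_\epsilon$ to $[rb_{k-1},b_k)$, which may be empty. Any interval
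$[b,rb]$ has mass at most $\epsilon\log r$, so the total mass discarded is
\be
\delta_0\leq n\epsilon\log r+\epsilon .
\ee
The discarded part of the coupling changes the quenched pressure by at most
$AR^2\delta_0$. The discarded part of $g$ is an independent field with mean square
$N\delta_0$, and changes it by at most $R\sqrt{N\delta_0}$. Also
$|U_1(0)-U_{1-\delta_0}(0)|\leq R^2\delta_0/2$. The $w_k$ obey (\ref{cond}) because
$\kappa\leq R^2<n$, and (\ref{ind}) does not require $t_n=1$. Altogether
\be
\frac{|P_{w_\epsilon}-P|}N\leq A(1+\|K\|)\big(n\epsilon\log(n/\epsilon)\big)^{1/2}.
\ee
For $G=G_L$ we have $n\leq A'L^d$, and (\ref{cutG}) gives
\be
|p_{w_\epsilon}-p|\leq A'\Big(L^{-1}+\big(L^d\epsilon\log(L/\epsilon)\big)^{1/2}\Big).
\ee
The choice $L=\lceil(\epsilon\log(1/\epsilon))^{-1/(d+2)}\rceil$ yields (\ref{allT}).

For a local observable $O$, add $s$ times the sum of its translates to $\log\nu$.
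Then (\ref{allT}) holds for each $s$. Uniqueness of the translation invariant Gibbs
state implies that $p$ is differentiable at $s=0$, with derivative
$\langle O\rangle$ \cite{fv}. We conclude by convexity as before.\eop

\subsection*{Proof of the failure for one range.}

The idea is that for large $\lambda$ each plane $\{x\}\times\Z^2$ is stiff compared
with its disorder. We use an Imry-Ma estimate, with a decomposition into scales in
the spirit of Ref.~\cite{ffs}. Write $J=J_w$, and let $E_+$ be the coupling term of
the exponent in (\ref{aug}) when all spins are $+1$. Keeping only this
configuration,
\be\label{low}
\E\log Z_\Lambda(\mu)\geq E_++\mu N|\Lambda| .
\ee
For an upper bound at $\mu=0$, replace $\sigma_{x,i}\sigma_{y,j}$ by $1$ whenever
$x\neq y$. The planes decouple. In one plane the field has the law of
$\sqrt\lambda\,g$, where $g$ is now a scalar field with covariance $C_w$. Let
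$\Omega\subset\Lambda$ be the set of minus spins, let $D_a$ be the size of the
symmetric difference of $\Omega$ and $\Omega+a$, and let ${\cal D}=\sum_aJ(a)D_a$.
Since $\E\sum_\Lambda g=0$,
\be\label{up}
\E\log Z_\Lambda(0)\leq E_++N\,\E\log Y+N\,o(|\Lambda|),\qquad
Y=\sum_{\Omega\subset\Lambda}\exp\Big(-\lambda{\cal D}-2\sqrt\lambda\sum_{i\in\Omega}g_i\Big).
\ee

\smallskip
\noindent\emph{Translations.} We have $c'(0)<0$, because $\hat J\geq0$. So there is
a $\gamma>0$, depending only on $c$, such that $J(a)\geq1/(Al^2)$ for
$|a|\leq2\gamma l$. Choose $l_0$ so that, for $l\geq l_0$, both $\gamma l\geq1$ and
$\theta=\sum_{a\neq0}J(a)\geq\frac12$. For $|a|\leq\gamma l$, averaging the triangle
inequality $D_a\leq D_{a'}+D_{a-a'}$ over $|a'|\leq\gamma l$ gives
$D_a\leq A{\cal D}$. A general $a$ is a sum of at most $A(1+|a|/l)$ such vectors,
whence
\be\label{Da}
D_a\leq A(1+|a|/l)\,{\cal D}.
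\ee

\smallskip
\noindent\emph{The random field.} Let $g^{(-1)}=g$, and for $k\geq0$ let $g^{(k)}$ be
the average of $g$ over translations by $\{0,\dots,2^k\lceil l\rceil-1\}^2$. Its
variance is at most $A4^{-k}$, and it is an average of translates of $g^{(k-1)}$ by
vectors of length at most $A2^kl$. Consequently
$\sum_\Omega(g^{(k-1)}-g^{(k)})=\sum_ig^{(k-1)}_iy_i$, where $y$ is the difference
between $1_\Omega$ and an average of its translates. We have $|y_i|\leq1$, and
$\sum_i|y_i|\leq A2^k{\cal D}$ by (\ref{Da}).

Fix an integer $q$. For $k\leq q$, $y$ is supported in a square $\Lambda'$ obtained
by enlarging $\Lambda$ by $A2^ql$. H\"older's inequality with exponents $4$ and
$4/3$ gives, for all $\Omega$,
\be
\Big|\sum_\Omega g\Big|\leq W{\cal D}^{3/4}+\sum_\Lambda|g^{(q)}|,\qquad
W=A\sum_{k=0}^q2^{3k/4}\|g^{(k-1)}\|_{\ell^4(\Lambda')}.
\ee
Since $\sum_k2^{-k/4}$ converges, Minkowski's inequality gives
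$\E W^4\leq A|\Lambda'|$, with $A$ independent of $q$. By Young's inequality,
$2\sqrt\lambda\,W{\cal D}^{3/4}\leq\lambda{\cal D}/2+AW^4/\lambda$.

\smallskip
\noindent\emph{Entropy.} By Jensen's inequality,
$e^{-\lambda{\cal D}/2}\leq\sum_{a\neq0}(J(a)/\theta)\,e^{-\lambda\theta D_a/2}$. For
$a\neq0$, the set $\Omega$ is determined by those $i\in\Lambda$ at which
$1_\Omega(i)\neq1_\Omega(i+a)$, and there are at most $D_a$ of them. Thus
$\sum_\Omega e^{-\lambda{\cal D}/2}\leq(1+e^{-\lambda/4})^{|\Lambda|}$.

\smallskip
Collecting these bounds,
\be
\limsup_\Lambda|\Lambda|^{-1}\E\log Y\leq A/\lambda+e^{-\lambda/4}+A\sqrt\lambda\,2^{-q}.
\ee
Letting $q\to\infty$, the right side becomes at most $A/\lambda$. By (\ref{low}) and
(\ref{up}), $P_w$ increases by at least $N(\mu-A/\lambda)$ between the fields $0$
and $\mu$. By convexity in $\mu$, the magnetization per site at $\mu$ is at least
$1-A/(\lambda\mu)$, which is Theorem 3.\eop

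\subsection*{Discussion.}

The pure Ising model in $d$ dimensions is, at every temperature, a limit of
ferromagnetic random field models in $d+2$ dimensions. Tuning the disorder to the
interaction and making their range long is not sufficient for this. With one range
the limit is the ground state problem (\ref{Psi}), in which the range has been
rescaled to unity and the Imry-Ma mechanism is still at work. The equivalence is
recovered when no single range carries enough coupling to destabilize the system
formed by the shorter ones.

The two positive results use the extra dimensions differently. In Theorem 1 the
steps have finite size, and their exactness rests on the Ward identity (\ref{ward})
in two dimensions. In Theorem 2 the steps become infinitesimal, and we expect that
similar approximations exist with other numbers of extra dimensions. Neither theorem
determines critical exponents at fixed $r$ or $\epsilon$, since the long-range limit
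is taken before the critical point is approached. In particular they are compatible
with ordering in $D=3$ \cite{imb}.

Several questions are left open. We do not know whether the number of ranges must
diverge at $\beta_c$ on the infinite lattice, or at what temperature a single range
first fails there when $\lambda=2d\beta$. We have also not treated the continuum
binary fluid of Ref.~\cite{cardy}, in which one component of the random field is
imaginary, so that the augmented system is not described by a probability measure.

\end{document}
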